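# Bayesian order estimation without an upper bound fails only at pure noise

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider estimation of the order of a Markov chain on $m$ symbols by its marginal likelihood, with no upper bound on the order. Csiszár and Shields showed that this procedure is inconsistent for the uniform i.i.d. source. We prove that this source is the only exception, both for the Krichevsky–Trofimov estimator and for normalized maximum likelihood. We also determine which prior weights $\lambda_k$ on the order remove the exception. With $a_k=\lambda_k m^{k(m-1)/4}$, consistency in probability holds if and only if $a_k\to0$, and almost sure consistency if and only if $\sum_k a_k\log^{(m-1)/4}(e+1/a_k)<\infty$. The same method shows that binary regression with random Voronoi partitions is consistent in every dimension, for every prior of infinite support on the number of cells, at every regression function other than $1/2$. At that function we again give a necessary and sufficient condition.

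## 1. Introduction

When the size of a statistical model is unknown, a Bayesian gives it a prior. If model $k$ has weight $\lambda_k$, and $Q_k$ is the law of the data after the parameters of this model have been integrated out, then the posterior distribution of the index is

$$\Pi(k\mid X_1^n)=\frac{\lambda_kQ_k(X_1^n)}{\sum_j\lambda_jQ_j(X_1^n)}.\tag{1.1}$$

For a fixed model, integration charges a multiple of $\log n$ for each superfluous parameter. An infinite list of models, however, always contains some with more parameters than observations. For these the Laplace approximation says nothing, and they may win.

Markov order estimation is a basic instance. Csiszár and Shields [2000] proved that BIC is strongly consistent without a bound on the order. They also proved that the Bayesian estimator which BIC is meant to approximate, the maximizer of the Krichevsky–Trofimov (KT) probability $Q_k$, is inconsistent for the uniform i.i.d. source. Normalized maximum likelihood (NML) fails there too. Csiszár [2002] restored consistency by restricting the order, to $o(\log n)$ for KT and to a suitable multiple of $\log n$ for NML. To our knowledge it has remained open whether the unrestricted estimators fail at any other source.

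We show that they do not (Theorem 2.1, Corollary 2.1 and Theorem 2.2). Theorem 3.1 then characterizes the weights for which (1.1) is consistent at the uniform source.

A parallel question arises in binary regression. Diaconis and Freedman [1993, 1995] found that hierarchical priors on dyadic step functions can fail only at the regression function $1/2$, and that failure there depends on the tail of the weights. Coram and Lalley [2006] proved consistency away from $1/2$ for step functions on $[0,1]$ with random jump locations. Their theorem covers neither the function $1/2$ nor the multivariate Voronoi prior of Coram [2002]. Theorem 4.1 treats both.

Our method comes from Ghosal, Lember and van der Vaart [2008], who study adaptive density estimation. They observe that an oversized model need not be penalized through its weight, because its own prior puts little mass near the truth. They test each model at its own resolution and combine the tests so that the square roots of the weights are summed. Their conditions concern models whose estimation rates tend to zero. We continue the argument to models that cannot be estimated at all, by testing $Q_k$ itself through a feature that most parameters drawn from the prior share.

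Square-root summability also appears in Barron and Cover [1991] and Walker [2004], and the use of tests and of prior-averaged errors goes back to Schwartz [1965] and Barron [1988]. Results on penalized likelihood, such as Csiszár [2002] and van Handel [2011], use penalties proportional to the number of parameters. They do not decide the present question, since the penalty implicit in $Q_k$ is at most linear in $n$.

Sections 2, 3 and 4 contain the results. They are proved in Section 5, with technical lemmas collected in Section 6.

### 1.1. Notation

The true law of the data is $P_0$, with expectation $E_0$. For a measure $Q$ of total mass at most one, $L(n)$ is the likelihood ratio of $Q$ to $P_0$ for the first $n$ observations, and

$$\rho(n)=E_0\sqrt{L(n)}$$

is the Hellinger affinity. For $Q=Q_k$ we write $L_k(n)$ and $\rho_k(n)$. The process $L$ is a nonnegative $P_0$-supermartingale. By Ville's inequality, its conditional probability of reaching $x$ from time $n$ onwards is at most $L(n)/x$.

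The letters $c,C$ denote positive constants that may change from line to line and do not depend on $n$ or $k$.

## 2. Markov Order Estimation

Let $A$ be an alphabet of size $m\ge2$, and put $b=(m-1)/2$. A *context* $s\in A^k$ is *visited* at time $i>k$ if $X_{i-k}^{i-1}=s$, and $X_i$ is then its *successor*. Let $N_n(s)$ be the number of visits up to time $n$, and $N_n(s,a)$ the number with successor $a$.

In model $k$ the $m^k$ transition vectors have independent Dirichlet priors with fixed parameters $\alpha_a>0$. Write $|\alpha|=\sum_a\alpha_a$ and $u=\alpha/|\alpha|$. The first $k$ symbols are drawn independently from $u$, and at a later time $i$ with context $s$,

$$Q_k(X_i=a\mid X_1^{i-1})=\frac{N_{i-1}(s,a)+\alpha_a}{N_{i-1}(s)+|\alpha|}.\tag{2.1}$$

Let $U$ be the i.i.d. law with marginal $u$. The KT prior has $\alpha_a=1/2$, and then $U$ is uniform.

By a *source* we mean a stationary irreducible Markov chain $P_0$ of finite minimal order $k_0$. Zero transition probabilities and periodicity are allowed. The entropy rate $h$ vanishes only if the source is a deterministic cycle. Let $S_k=\{s\in A^k:P_0(s)>0\}$. For $k\ge k_0$ let $p_s$ be the true transition vector at $s\in S_k$, and set

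$$B_k=\sum_{s\in S_k}\Big(\frac{|\operatorname{supp}p_s|-1}{2}+\sum_{a:\,p_s(a)=0}\alpha_a\Big).$$

Every summand is positive. If $h>0$, then $|S_k|$ is strictly increasing, since $|S_{k+1}|=|S_k|$ would make every successor deterministic. Deleting the first symbol maps $S_{k+1}$ onto $S_k$ and preserves $p_s$. Hence $B_k$ is strictly increasing as well.

**Theorem 2.1.** *For every source $P_0\ne U$ with $h>0$, almost surely,*

$$\sup_{k\ne k_0}\frac{Q_k(X_1^n)}{Q_{k_0}(X_1^n)}=n^{-(B_{k_0+1}-B_{k_0})+o(1)}\to0.$$

Thus the strongest competitor among all orders is no stronger, on the polynomial scale, than $k_0+1$.

**Corollary 2.1.**

*(1) Under the conditions of Theorem 2.1, $\Pi(k_0\mid X_1^n)\to1$ almost surely for every probability distribution $\lambda$ with $\lambda_{k_0}>0$.*

*(2) The KT estimator $\arg\max_{k\ge0}Q_k(X_1^n)$ is strongly consistent at a source if and only if the source is not uniform i.i.d.*

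*Proof.* Assertion (1) is immediate, as is consistency in (2) when $h>0$. Failure at the uniform source is the result of Csiszár and Shields [2000].

For a deterministic cycle, orders below $k_0$ are excluded by (5.4) below. For $k_0\le k<n$ the contexts group the times $k+1,\dots,n$ by their phase. Passing from $k$ to $k+1$ removes one time from a group of size $N$, say. This replaces a factor $(N-\frac12)/(N-1+\frac m2)$ by $1/m$. So $Q_{k+1}\le Q_k$, with strict inequality at $k=k_0$ for large $n$. ∎

For NML, let $M_k(x_1^n)$ be the maximal probability of $x_1^n$ over all chains of order $k$ and all initial laws. Thus

$$M_k=\prod_{s,a}\Big(\frac{N_n(s,a)}{N_n(s)}\Big)^{N_n(s,a)},\qquad \Sigma_{n,k}=\sum_{x\in A^n}M_k(x).$$

**Theorem 2.2.** *The estimator $\arg\max_{k\ge0}M_k(X_1^n)/\Sigma_{n,k}$ is strongly consistent at a source if and only if the source is not uniform i.i.d.*

The proofs of both theorems are in Section 5.

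## 3. Model Weights at the Uniform Source

In this section the prior is KT and $P_0=U$. Let $\lambda$ be a probability distribution with $\lambda_0>0$, let $\hat k_n$ be a mode of (1.1), and put

$$a_k=\lambda_k\,m^{k(m-1)/4}=\lambda_k\,m^{kb/2}.$$

No regularity of the sequence $\lambda_k$ is assumed.

**Theorem 3.1.** *Each of the statements $\Pi(0\mid X_1^n)\to1$ and $\hat k_n\to0$ holds*

*(1) in probability if and only if $a_k\to0$;*

*(2) almost surely if and only if*

$$\sum_{k:\,a_k>0}a_k\log^{b/2}(e+1/a_k)<\infty.\tag{3.1}$$

Together with Corollary 2.1, this shows that a prior $\lambda$ of full support gives a strongly consistent posterior at every source of positive entropy if and only if (3.1) holds.

The form of the condition can be explained as follows. Model $0$ pays a factor $n^{-b}$ for its parameters. Model $k$ pays nothing until contexts begin to repeat, near $n=m^{k/2}$, so its odds at that time are of order $a_k$. A fortunate series of repeats can then lift the odds to one. This takes until $n$ is of order $(m^k\log(1/a_k))^{1/2}$, which produces the logarithm in (3.1).

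**Example 3.1** (Geometric weights). The weights $\lambda_k\propto r^k$ are consistent, in either sense, if and only if $r<m^{-(m-1)/4}$. The familiar choice $\lambda_k=2^{-k-1}$ therefore works for two or three symbols and fails for four or more.

**Example 3.2** (Critical weights). If $a_k\asymp k^{-1}(\log k)^{-\gamma}$, then consistency in probability always holds. Strong consistency holds if and only if $\gamma>(m+3)/4$.

## 4. Random Partition Models

Now the observations are i.i.d. pairs $(Z_i,Y_i)$. The covariate $Z_i$ is uniform on $[0,1]^d$, and given $Z_i$ the response $Y_i$ is Bernoulli with mean $f_0(Z_i)$, for a measurable $f_0:[0,1]^d\to[0,1]$.

The prior $\Pi_k$ divides the cube into $k$ cells and gives $f$ an independent uniform height in $[0,1]$ on each. The cells are generated from *sites* $\xi_1,\dots,\xi_k$ in one of two ways.

- **(V)** The sites are i.i.d. uniform, and each point is assigned to its nearest site.
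- **(I)** Here $d=1$, $\xi_1=0$, the other sites are i.i.d. uniform, and each point is assigned to the nearest site on its left.

Scheme (V) is the Voronoi prior, and (I) is the prior of Coram and Lalley [2006]. Let $\Pi=\sum_{k\ge1}\lambda_k\Pi_k$ for a probability distribution $\lambda$. Consistency means that the posterior mass of $\{f:\|f-f_0\|_1>\varepsilon\}$ tends to zero for every $\varepsilon>0$.

**Theorem 4.1.** *Under either scheme the following hold.*

*(1) If $\lambda$ has infinite support and $f_0$ is not almost everywhere $1/2$, then the posterior is almost surely consistent.*

*(2) If $\lambda_1>0$ and $f_0\equiv1/2$, then the posterior is consistent in probability if and only if $\sum_{j\ge k}\lambda_j=o(k^{-1/4})$.*

The threshold does not depend on the dimension. Its exponent is the one that appears for dyadic partitions in Diaconis and Freedman [1995].

## 5. Proof of the main theorems

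We use the weighted tests of Ghosal et al. [2008, Lemma 6.1] in the form of a bound on affinities.

**Lemma 5.1.** *For every event $R$ determined by the first $n$ observations,*

$$\rho(n)\le\sqrt{P_0(R)}+\sqrt{Q(R^c)}.$$

*Furthermore, $\rho$ is nonincreasing, and for any weights $\lambda_k\ge0$,*

$$E_0\sup_{i\ge n}\Big(\sum_k\lambda_kL_k(i)\Big)^{1/2}\le2\sum_k\sqrt{\lambda_k}\,\rho_k(n).\tag{5.1}$$

*Proof.* For the first claim apply Cauchy–Schwarz on $R$ and on $R^c$. The process $\sqrt L$ is a supermartingale, which gives monotonicity. By Ville's inequality, the conditional mean of $\sup_{i\ge n}\sqrt{L(i)}$ is at most $\int_0^\infty\min(1,L(n)/y^2)\,dy=2\sqrt{L(n)}$. Subadditivity of the square root gives (5.1). ∎

We call $P_0(R)$ and $Q(R^c)$ the errors of the test that rejects on $R$. If one test works against several measures, it works against their mixtures.

### 5.1. Sources other than $U$

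By Stirling's formula, the factors (2.1) belonging to a context with successor counts $N_a$ and total $N\ge1$ have a product that lies between constant multiples of

$$N^{1/2-|\alpha|}\prod_a(N_a+1)^{\alpha_a-1/2}(N_a/N)^{N_a}.$$

For the KT prior and $k\le n$ this gives

$$m^kQ_k=M_k\prod_{s:\,N_n(s)>0}\gamma_sN_n(s)^{-b},\qquad c\le\gamma_s\le C.\tag{5.2}$$

For any $\alpha$ and fixed $k$, the ergodic theorem and the law of the iterated logarithm give, almost surely,

$$\log L_k(n)=-B_k\log n+O(\log\log n),\qquad k\ge k_0,\tag{5.3}$$

$$\lim n^{-1}\log Q_k=\lim n^{-1}\log M_k=-H(X_{k+1}\mid X_1^k)<-h,\qquad k<k_0.\tag{5.4}$$

Let $\ell=|S_{k_0}|$. By irreducibility, given any past, an occurrence of a prescribed $s\in S_k$ is completed within the next $k+\ell$ steps with probability at least $c^{k+\ell}$. A binomial tail bound gives, for large $n$,

$$P_0\big(N_n(s)<\sqrt n\big)\le e^{-\sqrt n},\qquad s\in S_k,\quad k_0\le k\le\sqrt{\log n}.\tag{5.5}$$

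We shall also use that symbols read at successive predictable times, at each of which the conditional law is the same vector $p$, form an initial segment of an i.i.d. sequence with law $p$.

**Lemma 5.2.** *Let $h>0$, with $P_0=U$ allowed. For every $D$ there is $K$ such that $\rho_k(n)\le n^{-D}$ for $K\le k\le\sqrt{\log n}$ and all large $n$.*

*Proof.* Since $|S_k|>k$, we can choose $K$ contexts in $S_k$. Put $N=\lceil\sqrt n\rceil$ and $\varepsilon=n^{-1/8}$. Accept $P_0$ if each chosen $s$ is visited at least $N$ times and the frequencies of its first $N$ successors are within $\varepsilon$ of $p_s$ in the maximum norm. By (5.5) and Hoeffding's inequality, the first error is $O(e^{-n^{1/4}})$.

A chain of order $k$ whose transition vector at some chosen $s$ is more than $2\varepsilon$ from $p_s$ passes the test with probability $O(e^{-n^{1/4}})$. The remaining chains have prior mass at most $(C\varepsilon^c)^K$, because beta distribution functions are Hölder continuous. Here $c,C$ depend only on $\alpha$. Take $K$ large and apply Lemma 5.1. ∎

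**Lemma 5.3.** *If $h>0$ and $P_0\ne U$, then $\rho_k(n)\le Ce^{-c\log^2n}$ for all $k>\sqrt{\log n}$.*

*Proof.* There are $v\in S_{k_0}$ and $a\in A$ with $p_v(a)\ne u(a)$. Put $j=\lfloor\sqrt{\log n}\rfloor$. Every word of $S_{j-\ell}$ is a subword of a word of $S_j$ that ends in $v$. Hence there are at least

$$|S_{j-\ell}|/(\ell+1)\ge e^{h(j-\ell)}/(\ell+1)$$

words of the latter kind. For large $n$ we can choose $J=\lceil\log^2n\rceil$ of them.

Record the successor at the first visit to each chosen word. Under $P_0$ it has conditional law $p_v$. Under $Q_k$ with $k\ge j$ it has conditional law $u$: either the time is at most $k$, or the current context of length $k$ is new, because its suffix of length $j$ is new.

Accept $P_0$ if all $J$ words have been visited by time $n$ and the frequency of $a$ among the recorded symbols is closer to $p_v(a)$ than to $u(a)$. By (5.5) and Hoeffding's inequality, both errors are at most $Je^{-\sqrt n}+e^{-cJ}$. ∎

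*Proof of Theorem 2.1.* Fix $D>B_{k_0+1}$. By the two lemmas there is $K>k_0+1$ such that $\rho_k(n)\le n^{-D-2}$ for all $k\ge K$ and large $n$. On the first $2n$ symbols all $Q_k$ with $k\ge2n$ coincide. Therefore (5.1) with unit weights gives

$$E_0\sup_{n\le i\le2n}\ \sup_{k\ge K}\sqrt{L_k(i)}\le4n^{-D-1}.$$

Markov's inequality and the Borel–Cantelli lemma along powers of two show that $\sup_{k\ge K}L_k(n)=O(n^{-2D})$ almost surely. The finitely many other orders are covered by (5.3) and (5.4). ∎

*Proof of Theorem 2.2.* In this proof $Q_k$ is the KT mixture. At the uniform source, (5.2) and (5.3) give $M_0/\Sigma_{n,0}\asymp Q_0=o(m^{-n})$, whereas $M_n/\Sigma_{n,n}=m^{-n}$. So the estimator fails there.

Let $P_0\ne U$. By (5.2),

$$\log\Sigma_{n,k_0}\le bm^{k_0}\log n+C,\tag{5.6}$$

so orders below $k_0$ are excluded by (5.4). The empirical frequency of a suitable word gives a test between $P_0$ and $U$ with exponentially small errors. By Lemma 5.1 there is $\varepsilon\in(0,1/8]$ with

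$$\sum_{s\in A^k}\sqrt{P_0(s)}\le Cm^{k(1/2-4\varepsilon)}\quad\text{for all }k.\tag{5.7}$$

We divide the orders $k>k_0$ into three ranges and use the lower bounds on $\Sigma_{n,k}$ in Lemma 6.1.

*The range $m^k\le n^{1-\varepsilon}$.* If $m^k\le n^{1/10}$, the last logarithm in (6.1) is eventually at least $\frac45\log n$, and $m^{k_0}\le m^k/2$. Otherwise it is at least $\frac\varepsilon2\log n$, and $m^{k_0}=o(m^k)$. In both cases (5.6) gives

$$\log(\Sigma_{n,k}/\Sigma_{n,k_0})\ge c_0m^k\log n$$

for some $c_0>0$. Csiszár [2002] proved that, for every source and every $c>0$, the maximizer of $\log M_k-cm^k\log n$ over all $k$ is eventually $k_0$, almost surely (see also van Handel [2011, Section 1]). Taking $c=c_0/2$ excludes this range.

*The range $n^{1-\varepsilon}<m^k\le n^{1+\varepsilon}$.* Let $D_{n,k}$ be the number of visited contexts. Whenever $m^k\le n^{1+\varepsilon}$, (5.7) gives

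$$E_0D_{n,k}\le\sum_s\min(1,nP_0(s))\le\sqrt n\sum_s\sqrt{P_0(s)}\le Cn^{1-3\varepsilon}.$$

There are $O(\log n)$ such orders, and $D_{n,k}$ increases in $n$. The Borel–Cantelli lemma along powers of two therefore gives $D_{n,k}\le Cn^{1-2\varepsilon}$ throughout the range, eventually almost surely. Markov's inequality likewise gives $\max_{k\le n}L_k(n)\le n^3$ eventually. By (5.2) and $M_{k_0}\ge P_0(X_1^n)$,

$$\log(M_k/M_{k_0})\le Cn^{1-2\varepsilon}\log n.$$

On the other hand, (6.2) at sample size $\lfloor n^{1-\varepsilon}/2\rfloor$ and monotonicity give $\log\Sigma_{n,k}\ge cn^{1-\varepsilon}$. With (5.6), this excludes the range.

*The range $m^k>n^{1+\varepsilon}$.* By (6.2), $M_k/\Sigma_{n,k}\le m^{-n(1-n^{-\varepsilon})}$. This is eventually smaller than $M_{k_0}/\Sigma_{n,k_0}=e^{-nh+o(n)}$, since $h<\log m$. ∎

### 5.2. The uniform source

*Proof of Theorem 3.1, sufficiency.* By (5.2), $L_0(n)\ge cn^{-b}$. By (5.3), $n^bL_k(n)\to0$ almost surely for each fixed $k\ge1$. It remains to control

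$$W_K(n)=\sum_{k\ge K}\lambda_kn^bL_k(n).$$

Put $t_k=n^2m^{-k}$, so that $\lambda_kn^b=a_kt_k^{b/2}$. For large $K$, Lemma 6.2 gives

$$E_0\sqrt{W_K(n)}\le C\sum_{k\ge K}\sqrt{a_k}\,t_k^{b/4}\min(1,t_k^{-b})\le C\sup_{k\ge K}\sqrt{a_k}.$$

This proves sufficiency in (1).

For (2), omit the indices with $a_k=0$, and set

$$\ell_k=\log(e+1/a_k),\qquad n_k=\big\lceil(M\ell_km^k)^{1/2}\big\rceil,$$

where $M$ is a large constant. By (3.1), $\sum_k\lambda_kn_k^b<\infty$. The terms of $W_K(n)$ with $n\le n_k$ are bounded by the martingale $\sum_{k\ge K}\lambda_kn_k^bL_k(n)$. Its supremum tends to zero in probability as $K\to\infty$, by Ville's inequality.

For the other terms apply Lemmas 5.1 and 6.2 on the intervals $[2^in_k,2^{i+1}n_k]$. As $\lambda_kn_k^b$ is bounded,

$$E_0\sup_{n\ge n_k}\sqrt{\lambda_kn^bL_k(n)}\le C\sum_{i\ge0}2^{ib/2}\Big(e^{-cM4^i\ell_k}+(2^in_k)^{-2b-2}\Big)\le C(a_k+m^{-k}).$$

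The right side is summable in $k$. Hence $\sup_nW_K(n)\to0$ in probability as $K\to\infty$, and almost surely by monotonicity in $K$. ∎

*Proof of Theorem 3.1, necessity.* If

$$\lambda_kL_k(n)>\lambda_0L_0(n),\tag{5.8}$$

then $\hat k_n\ne0$ and $\Pi(0\mid X_1^n)<1/2$. We use the notation of Lemma 6.4, in which $w=(m^k\log x)^{1/2}$. Inequality (5.8) follows from $L_k(n)\ge x$ and $L_0(n)\le C_2w^{-b}$, provided that

$$a_k\,x(\log x)^{b/2}>\lambda_0C_2.\tag{5.9}$$

Suppose first that $a_k$ is bounded away from zero along a subsequence. Fix $x\ge x_0$ satisfying (5.9) along it, and take $n=\lfloor C_1w\rfloor$. By Lemma 6.4, (5.8) has $Q_k$-probability at least $1/2$. By Lemma 6.3 there is a constant $x'$ with $Q_k(L_k(n)\ge x')\le1/4$ for large $k$. So (5.8) has $U$-probability at least $1/(4x')$, which completes the proof of (1).

For (2) we may now assume that $a_k\to0$ and that (3.1) fails. For $a_k>0$ define

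$$x_k=\frac{2\lambda_0C_2}{a_k\ell_k^{b/2}},\qquad w_k=(m^k\log x_k)^{1/2}.$$

Then $\sum1/x_k=\infty$, and (5.9) holds for large $k$, because $\log x_k\sim\ell_k$. Discard finitely many initial indices and all those with $x_k>k^2$. The series still diverges, and Lemma 6.4 applies to the indices that remain.

Let $\tau_k$ be the first time that $L_k\ge x_k$. Let $F_k$ be the event that (a) and (b) of Lemma 6.4 hold, that $\tau_k\le C_1w_k$, and that $L_0(\tau_k)\le C_2w_k^{-b}$. It is determined at time $\tau_k$, has $Q_k$-probability at least $1/2$, and implies (5.8) at $n=\tau_k>c_1w_k$. Since $x_k\le L_k(\tau_k)\le mx_k$,

$$\frac1{2mx_k}\le U(F_k)\le\frac1{x_k}.\tag{5.10}$$

Next we thin the indices to separate their time windows. Put $\Lambda=2C_1/c_1$ and group the indices by the integer part of $\log_\Lambda w_k$. Each group is finite. If $k^*$ is its largest index and $k^*-j$ is another member, then

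$$\log x_{k^*-j}\ge\Lambda^{-2}m^j\log x_{k^*}.$$

So the sum of $1/x_k$ over a group is at most a constant times its largest term. Keep one largest term from each group, and then keep either the even or the odd groups. This gives indices $k_1,k_2,\dots$ with $w_{k_{i+1}}\ge\Lambda w_{k_i}$ and $\sum_i1/x_{k_i}=\infty$.

Let $k=k_i$ and $k'=k_j$ with $i<j$. The event $F_k$ is determined by time $n=\lfloor C_1w_k\rfloor\le c_1w_{k'}$. On $F_{k'}$ the martingale $L_{k'}$ reaches $x_{k'}$ after time $n$. There are two cases.

- If $n\le m^{k'/2}/4$, then $F_{k'}$ requires $L_{k'}(n)=1$.
- Otherwise $F_{k'}$ requires $L_{k'}(n)\le\sqrt{x_{k'}}$, and $\log x_{k'}=w_{k'}^2m^{-k'}\ge\Lambda^{2(j-i)}/(4C_1)^2$.

Ville's inequality therefore gives

$$U(F_k\cap F_{k'})\le U(F_k)\Big(\frac1{x_{k'}}+e^{-c\Lambda^{2(j-i)}}\Big).$$

With (5.10) it follows that, for large $J$,

$$\sum_{i,j\le J}U(F_{k_i}\cap F_{k_j})\le C\Big(\sum_{i\le J}U(F_{k_i})\Big)^2,$$

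and the sum on the right diverges. By the Borel–Cantelli lemma of Kochen and Stone [1964], infinitely many $F_{k_i}$ occur with probability at least $1/C$. Thus (5.8) holds at arbitrarily late times with positive probability. ∎

### 5.3. Binary regression

Write $\sigma_i=2Y_i-1$ and $\phi=2f-1$. Let $P_f$ be the law of the sample under $f$, and $L_f$ its likelihood ratio to $P_0$.

*Proof of Theorem 4.1.* We first show that for every $f_0$ and $\varepsilon>0$ there is $\delta>0$ such that

$$E_0\Big(\sum_{k\le\delta n}\lambda_k\int_{\|f-f_0\|_1>\varepsilon}L_f\,d\Pi_k\Big)^{1/2}\le Ce^{-cn}.\tag{5.11}$$

Consider an $L_1$-ball of radius $\varepsilon/4$ and centre $f_1$ that meets $\{\|f-f_0\|_1>\varepsilon\}$. The average of

$$\operatorname{sign}(f_1-f_0)(Z_i)\,\big(Y_i-f_0(Z_i)\big)$$

has mean zero under $P_0$ and mean at least $\varepsilon/2$ throughout the ball. Hoeffding's inequality gives a test with errors at most $e^{-n\varepsilon^2/32}$. Combine these tests over the cover of Lemma 6.6 with $\eta=\varepsilon^2/64$. Lemma 5.1 and summation over $k$ give (5.11).

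*Part (1).* Let $s=\operatorname{sign}(2f_0-1)$ and $\gamma=\|2f_0-1\|_1>0$. Accept $P_0$ if $n^{-1}\sum_is(Z_i)\sigma_i\ge3\gamma/4$. The first error is at most $e^{-cn}$, and so is the probability of acceptance under any $f$ with $\int s\phi\le\gamma/2$. By Lemma 6.5(a), the other $f$ have $\Pi_k$-mass at most $Ce^{-ck}$. The test does not depend on $k$, so

$$E_0\Big(\sum_{k>\delta n}\lambda_kL_k(n)\Big)^{1/2}\le Ce^{-cn}.$$

With (5.11), this gives $\int_{\|f-f_0\|_1>\varepsilon}L_f\,d\Pi\le e^{-cn}$ eventually, almost surely.

It remains to bound the denominator. Truncating $f_0$ away from $0$ and $1$ and approximating in $L_1$ gives a continuous $f_1$, bounded away from $0$ and $1$, with arbitrarily small Kullback–Leibler divergence from $f_0$. A given uniform neighbourhood of $f_1$ has positive $\Pi_k$-mass for all large $k$. As $\lambda$ has infinite support, every Kullback–Leibler neighbourhood of $f_0$ has positive prior mass. By Schwartz [1965], this implies $e^{\eta n}\int L_f\,d\Pi\to\infty$ almost surely for every $\eta>0$. Part (1) follows.

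*Part (2), sufficiency.* The beta integral gives $L_1(n)\ge cn^{-1/2}$. By (5.11), it suffices to show that $\sqrt n\sum_{k>\delta n}\lambda_kL_k(n)\to0$ in probability.

Consider a group $2^i\le k<2^{i+1}$ with $2^{i+1}>\delta n$, and put $t_i=n^22^{-i}$. Take the grid of $J\asymp2^i$ boxes from Lemma 6.5(d), and let

$$T=\sum_{l<l'}\sigma_l\sigma_{l'}\,1\{Z_l\text{ and }Z_{l'}\text{ lie in the same box}\}.$$

Under $P_f$ its mean is $\binom n2J^{-2}\sum_B\bar\phi_B^2$, and its variance is at most $C(n^2/J+n^3/J^2)\le Ct_i$. The mean is zero under $P_0$. It is at least $ct_i$ outside a set of $\Pi_k$-mass $Ce^{-ck}\le C/t_i$. Chebyshev's inequality thus gives one test for the whole group, with both errors at most $C/t_i$. Hence

$$E_0\Big(\sqrt n\sum_{k>\delta n}\lambda_kL_k(n)\Big)^{1/2}\le C\sum_{i:\,2^{i+1}>\delta n}\Big(2^{i/4}\sum_{k\ge2^i}\lambda_k\Big)^{1/2}t_i^{1/8}\min(1,t_i^{-1/2}).$$

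The $t_i$ form a geometric sequence, so the tail condition makes this tend to zero.

*Part (2), necessity.* Let $\mathcal B=\{f:\|\phi\|_1\le1/4\}$. We claim that

$$\int_{\mathcal B}L_f\,d\Pi=O_{P_0}(n^{-1/2}).\tag{5.12}$$

The event $G_n=\{|\sum_i\sigma_i|\le M\sqrt n\}$ has $P_0$-probability at least $1-M^{-2}$. Its $P_f$-probability depends only on $y=\int\phi$, and has integral at most $C_Mn^{-1/2}$ over $y\in[-1,1]$. Under $\Pi_k$, given everything except the height on the largest cell, $y$ has a density bounded by $k/2$. The set $\mathcal B$ is contained in the event of Lemma 6.5(b), which does not involve that height. Therefore

$$E_0\,1_{G_n}\int_{\mathcal B}L_f\,d\Pi_k\le C_M\,ke^{-ck}n^{-1/2},$$

and (5.12) follows.

Suppose that $\sum_{j\ge k}\lambda_j\ge\varepsilon k^{-1/4}$ along a subsequence. Let $\bar\Pi$ be the prior conditioned on an index of at least $k$, and take $n=\lfloor\eta\sqrt k\rfloor$. If no two covariates share a cell, the responses are independent fair coins once the heights are integrated out. By Lemma 6.5(c), the marginal law of the data under $\bar\Pi$ is therefore within $C\eta^2$ of $P_0$ in total variation. Also $\bar\Pi(\mathcal B)\to0$, by Lemma 6.5(b). For small $\eta$ and large $k$,

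$$E_0\Big|\int_{\mathcal B^c}L_f\,d\bar\Pi-1\Big|\le\frac14.$$

With probability at least $1/2$ we then have $\int_{\mathcal B^c}L_f\,d\Pi\ge\varepsilon k^{-1/4}/2\ge cn^{-1/2}$. In view of (5.12), the posterior mass of $\mathcal B^c$ does not tend to zero. ∎

## 6. Technical proofs and complements

### 6.1. Repeated contexts

In this subsection the prior is KT, and likelihood ratios and affinities are taken with respect to $U$.

We use two facts about $U$. First, a system of equations $X_v=X_{v-d_v}$ with $d_v\ge1$, for $j$ distinct positions $v$, has probability $m^{-j}$.

Second, consider the equations $X_v=X_{v-d}$ for $v\in I$ together with $X_v=X_{v-d'}$ for $v\in I'$, where $d\ne d'$. If no position occurs both on a left side and on a right side, their joint probability is $m^{-|I|-|I'|}$. Indeed, the graph of the equations has no cycle, because a path must alternate between the two shifts and so drifts by the same nonzero amount every two steps. We call this the *two-shift identity*.

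**Lemma 6.1.** *The sum $\Sigma_{n,k}$ is nondecreasing in $n$. For fixed $\varepsilon>0$, large $n$ and $m\le m^k\le n^{1-\varepsilon}$,*

$$\log\Sigma_{n,k}\ge bm^k\log\frac{cn}{k^3m^k}.\tag{6.1}$$

*For all $n$ and $k$,*

$$\log\Sigma_{n,k}\ge n(1-nm^{-k})\log m.\tag{6.2}$$

*Proof.* Monotonicity follows from $\sum_aM_k(xa)\ge M_k(x)$.

With prior probability at least $(c/k)^{2bm^k}$, all transition probabilities are at least $(1-\frac1{2k})/m$. Under such a chain a given word fills the next $k$ positions with conditional probability at least $m^{-k}/2$. By a binomial tail bound and a union bound, all $N_n(s)$ then exceed $n/(8km^k)$ with probability at least $1/2$. On this event (5.2) gives

$$M_k\ge Q_k\,\big(cn/(km^k)\big)^{bm^k}.$$

Summing over the event gives (6.1).

Jensen's inequality gives $\log\Sigma_{n,k}\ge n\log m+E_U\log M_k$. Moreover,

$$-\log M_k\le(\log m)\sum_{s:\,N_n(s)\ge2}N_n(s),$$

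and the last sum has $U$-mean at most $n^2m^{-k}$. This proves (6.2). ∎

**Lemma 6.2.** *For all sufficiently large $k$ and all $n$, with $t=n^2m^{-k}$,*

$$\rho_k(n)\le C\big(e^{-ct}+n^{-2b-2}\big).$$

*Proof.* We may assume that $t$ exceeds a large constant. First let $t\le k^3$.

Cut the sample into $g=\lfloor n/(2k)\rfloor$ blocks of length $2k$. Each block contains $k$ contexts together with their successors. Join two blocks by an edge if they share a context. For two given blocks, let $V$ be the number of matching pairs of context positions. Then $E_UV=k^2m^{-k}$. Two matches with the same shift, at offset $j$, have joint probability $m^{-k-|j|}$. The two-shift identity handles all other pairs, so

$$E_UV^2\le3k^2m^{-k}+k^4m^{-2k}.$$

Hence an edge has probability at least $k^2m^{-k}/4$, and the expected number $\mu$ of edges is at least $t/40$.

Given one block, any other is joined to it with probability at most $k^2m^{-k}$. The expected number of pairs of adjacent edges is thus at most $g^3k^4m^{-2k}=o(1)$ as $k\to\infty$, and the number of edges has variance at most $\mu+o(1)$. Put $y=\lfloor t/160\rfloor$. With probability at least $1/2$ there are at least $2y$ edges and no two are adjacent.

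Let $\zeta$ be the largest number of disjoint edges that can be labelled by distinct shared contexts. If no two edges are adjacent, their labels are automatically distinct, so $U(\zeta\ge2y)\ge1/2$. Changing one block changes $\zeta$ by at most one, and the event $\zeta\ge z$ is certified by $2z$ blocks. For such a function of independent variables, Talagrand's inequality (Alon and Spencer [2008, Theorem 7.7.1]) states that

$$U\big(\zeta\le z-x\sqrt{2z}\big)\,U(\zeta\ge z)\le e^{-x^2/4}.$$

Taking $z=2y$ gives $U(\zeta\le y)\le2e^{-y/16}$.

At the second visit to a context, the successor repeats that of the first visit with conditional probability $1/m$ under $U$, and $3/(m+2)>1/m$ under $Q_k$. Accept $U$ if there are at least $y$ second visits and the frequency of repetition among the first $y$ is closer to $1/m$. Both errors are at most $Ce^{-cy}$, so $\rho_k(n)\le Ce^{-ct}$.

If $t>k^3$ and $k>\sqrt{\log n}$, monotonicity gives $\rho_k(n)\le Ce^{-ck^3}\le Cn^{-ck}$. If $k\le\sqrt{\log n}$, use Lemma 5.2. ∎

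**Lemma 6.3.** *There is $\delta>0$ such that, for $t=n^2m^{-k}\le k$ and $x>1$,*

$$Q_k\Big(\max_{i\le n}L_k(i)\ge x\Big)\le Cx^{-\delta}e^{Ct}+Cxk^3m^{-k/2}.$$

*Proof.* In one step $L_k$ grows by a factor of at most $m$. By stopping at the first passage, the left side is at most $mx$ times the $U$-probability of the same event.

Call $(i,d)$ a *repeat* if $d\ge1$, $k+d<i\le n$ and $X_{i-k}^i=X_{i-d-k}^{i-d}$. Let $G$ be the event that no repeat has $d\le2k$, and that any two repeats with $|i-i'|\le k$ have the same shift. By the two-shift identity,

$$U(G^c)\le2knm^{-k}+(k+1)n^3m^{-2k}\le Ck^3m^{-k/2}.$$

On $G$ no word of length $k+1$ occurs three times. By (2.1), $L_k$ is then multiplied by at most $r=3m/(m+2)\in(1,m)$ at the time of a repeat, and by at most one at other times. Thus $\max_iL_k(i)\le r^R$, where $R$ is the number of repeats.

Divide the repeats into maximal runs $(i+1,d),\dots,(i+j,d)$. Such a run imposes $X_v=X_{v-d}$ on an interval of $k+j$ positions. On $G$ the intervals of different runs are disjoint, since overlapping ones would have the same shift and would merge. A prescribed family of $g$ runs with disjoint intervals has probability at most $m^{-gk-j_1-\dots-j_g}$. With $z=\sqrt{rm}=r^{1+\delta}$,

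$$E_U\,z^R1_G\le\sum_{g\ge0}\frac1{g!}\Big(n^2m^{-k}\sum_{j\ge1}(z/m)^j\Big)^g=e^{Ct}.$$

Hence $U(G,\ r^R\ge x)\le x^{-1-\delta}e^{Ct}$. ∎

**Lemma 6.4.** *There are constants $0<c_1<C_1$, $C_2$ and $x_0>e$ with the following property. For large $k$, $x_0\le x\le k^2$ and $w=(m^k\log x)^{1/2}$, with $Q_k$-probability at least $1/2$, simultaneously:*

*(a) $L_k(n)=1$ for $n\le m^{k/2}/4$;*

*(b) $L_k(n)\le\sqrt x$ for $n\le c_1w$;*

*(c) $L_k(\lfloor C_1w\rfloor)\ge x$;*

*(d) $L_0(n)\le C_2w^{-b}$ for $c_1w\le n\le C_1w$.*

*Proof.* The laws $Q_k$ and $U$ agree until a context repeats, so (a) fails with probability at most $1/32$. By Lemma 6.3, (b) fails with probability at most $1/10$ if $c_1$ is small and $x_0$ is large. Put $n_+=\lfloor C_1w\rfloor$. Since $Q_k(L_k(n_+)<x)\le\sqrt x\,\rho_k(n_+)$, Lemma 6.2 gives the same bound for (c) if $C_1$ is large.

For (d), let $V$ count the times up to $n_+$ whose context has been visited before. Then $E_UV\le n_+^2m^{-k}=O(\log k)$. By Lemma 6.3,

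$$Q_k(V>m^{k/4})\le Q_k\big(L_k(n_+)\ge m^{k/8}\big)+m^{k/8}\,U(V>m^{k/4})\to0.$$

Let $N_a$ be the count of $a$ in $X_1^n$. Under $Q_k$ and for $n\le n_+$, the difference $N_a-n/m$ is a martingale with bounded increments plus a drift of absolute value at most $V$. By Doob's inequality, with probability at least $4/5$ all these differences are at most $C\sqrt w$ in absolute value. For $c_1w\le n\le n_+$ we then have

$$\log(m^nM_0)\le\frac mn\sum_a(N_a-n/m)^2\le C,$$

and (d) follows from (5.2). ∎

### 6.2. Random partitions

**Lemma 6.5.** *Under (V) or (I) the following hold.*

*(a) For $|s|\le1$ and $\varepsilon>0$, $\Pi_k(\int s\phi>2\varepsilon)\le Ce^{-ck}$, with constants depending on $\varepsilon$.*

*(b) The integral of $|\phi|$ outside the largest cell is at most $1/4$ with probability at most $Ce^{-ck}$.*

*(c) Two independent uniform points lie in the same cell with probability at most $C/k$.*

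*(d) For large $i$ there is a grid of $J\asymp2^i$ congruent boxes such that $\Pi_k(\sum_B\bar\phi_B^2<cJ)\le Ce^{-ck}$ for $2^i\le k<2^{i+1}$. Here $\bar\phi_B$ is the average of $\phi$ over the box $B$.*

*Proof.* Divide the cube into $J=N^d$ boxes. Call a box *regular* if it and all adjacent boxes contain a site. A point of a regular box lies within $2\sqrt d/N$ of the site of its cell, so each cell meets a bounded number of regular boxes.

If more than $\varepsilon J$ boxes are irregular, then at least $3^{-d}\varepsilon J$ are empty. This has probability at most $2^J(1-3^{-d}\varepsilon)^{k-1}$. Choose $J$ comparable to $k$, with $J/k$ so small that this bound is at most $Ce^{-ck}$. One grid serves a whole dyadic range of $k$. We now condition on sites outside the exceptional event.

The regular boxes cover volume at least $1-\varepsilon$, and their union meets each cell in volume at most $C/k$. The values of $\phi$ on the cells are independent and uniform on $[-1,1]$. Hoeffding's inequality gives (a) and, for small $\varepsilon$, (b).

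For (d) take $\varepsilon=1/2$. There are at most $CJ$ incidences between cells and regular boxes, so at least $J/4$ regular boxes meet at most $4C$ cells each. Among them a greedy choice gives $cJ$ boxes, no two of which meet a common cell. Their variables $\bar\phi_B^2$ are independent, lie in $[0,1]$, and have mean at least $1/(12C)$. Hoeffding's inequality applies again.

For (c), suppose that $z$ and $z'$ share a Voronoi cell. Then one of the open balls of radius $|z-z'|/2$ about them contains no site. Under (I), no site lies between them. In both cases the probability is at most $Ce^{-ck|z-z'|^d}$, which integrates to at most $C/k$. ∎

A uniform fine discretization of the sites gives an entropy bound of order $k\log k$, which is too large when $k$ is proportional to $n$. The next lemma avoids the logarithm by adapting the precision to each site.

**Lemma 6.6.** *For all $\varepsilon,\eta>0$ there are $\delta,c>0$ such that, for $k\le\delta n$, a set of $\Pi_k$-probability at least $1-2e^{-cn}$ can be covered by $e^{\eta n}$ balls of $L_1$-radius $\varepsilon$.*

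*Proof.* Under (I), round the ordered sites to a grid of mesh $\varepsilon/(2k)$ and the heights to a grid of mesh $\varepsilon/2$. This gives a cover of size $C_\varepsilon^k$.

Under (V), rescale the cube to $[0,N]^d$ with $N=\lceil k^{1/d}\rceil$. Let $O$ be the union of the closed unit boxes that contain a site. Put $\Delta(x)=\operatorname{dist}(x,O)$ and $D=\sqrt d+2$. For $z\in O$ define

$$g(z)=1+\max\{|x-z|:\ x\in[0,N]^d,\ |x-z|\le\Delta(x)+D\}.$$

Let $s_j$ be the minimum of $1$ and the distance from $\xi_j$ to the nearest other site.

*Step 1: the product $\prod_js_j^2/g(\xi_j)$ is rarely very small.* Let $R\ge2D$ and suppose that $g(z)\ge R+1$. Moving from the maximizing $x$ towards $z$ gives a point $x'$ with $|x'-z|=R$ and $\Delta(x')\ge R-D$. Hence the distance from $z$ to $F=\{x\in[0,N]^d:\Delta(x)\ge R-D\}$ lies in $[R-D,R]$.

If $v(r)$ is the volume of the $r$-neighbourhood of a compact set, then $v(r)/r^d$ is nonincreasing (Kneser [1951]). Apply this to $F$, noting that $R\le\sqrt dN$. The set of such $z$ then has volume at most $dD\,v(R)/R\le CN^d/R$. Consequently $\int_O\sqrt g\le CN^d$ for every possible $O$. There are at most $2^{N^d}\le C^k$ possible sets $O$, and summing over them gives

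$$E\prod_j\sqrt{g(\xi_j)}\le C^k.$$

Define $s_j'$ like $s_j$, but using only the sites $\xi_1,\dots,\xi_{j-1}$. Given these sites, $s_j'\le r$ has probability at most $Cr^d$ for $r<1$. So $E\prod_j(s_j')^{-1/2}\le C^k$. A site is the nearest neighbour of at most $\kappa$ others, where $\kappa$ depends only on $d$. Charging each nearest-neighbour distance to the later of its two sites gives $\prod_js_j\ge\prod_j(s_j')^{\kappa+1}$.

By Markov's inequality, if $\delta$ is small, then with probability at least $1-2e^{-cn}$,

$$\prod_j\frac{s_j^2}{g(\xi_j)}\ge e^{-\eta n/(2d)}.\tag{6.3}$$

*Step 2: stability of the cells.* Let $\theta\in(0,1)$ and move each $\xi_j$ by at most $h_j=\theta s_j^2/(5g(\xi_j))$. Shrink each original cell towards its site by the factor $1-\theta$. The shrunken cells cover a fraction at least $1-d\theta$ of the cube. For $x$ in the $i$th of them and $j\ne i$,

$$|x-\xi_j|^2-|x-\xi_i|^2\ge\theta|\xi_i-\xi_j|^2,\tag{6.4}$$

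because the left side is affine in $x$ and nonnegative on the original cell.

Suppose that after the move site $j$ is at least as close to $x$ as site $i$. Then both original distances are at most $\Delta(x)+D$. They are therefore at most $g(\xi_j)-1$ and $g(\xi_i)-1$, respectively. The move changes the left side of (6.4) by at most

$$2h_ig(\xi_i)+2h_jg(\xi_j)\le\tfrac45\theta|\xi_i-\xi_j|^2,$$

which is a contradiction. So the points of the shrunken cells keep their labels. If the heights also move by at most $\theta$, then $f$ changes by at most $(d+1)\theta$ in $L_1([0,1]^d)$.

*Step 3: the cover.* The balls of radius $h_j$ about the sites are disjoint, and relabelling the sites does not change $f$. Under (6.3), the $L_1$-ball of radius $(d+1)\theta$ about $f$ therefore has $\Pi_k$-mass at least

$$k!\prod_j\frac{c\,\theta h_j^d}{N^d}\ge c_\theta^k\,e^{-\eta n/2}\ge e^{-\eta n},$$

for small $\delta$. Take $\theta=\varepsilon/(2d+2)$, assuming without loss of generality that $\varepsilon<1$. A family of functions satisfying (6.3), with mutual distances greater than $\varepsilon$, then has at most $e^{\eta n}$ members. A maximal such family gives the cover. ∎
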